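\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Atau}{\mathcal{A}_{\tau}}
\newcommand{\Dbox}{\mathcal{D}_{\Box}}
\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\B}{\mathrel{\mathcal{B}}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}_{b}}}
\newcommand{\bbd}{\mathrel{\underline{\leftrightarrow}_{b}^{\Delta}}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\out}[2]{\overline{#1}\,#2}
\newcommand{\repl}{\mathord{!}}
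\newcommand{\Ins}{\mathord{\uparrow}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\fn}{\mathsf{fn}}
\newcommand{\bn}{\mathsf{bn}}
\newcommand{\Cells}{\mathit{Cells}}
\newcommand{\sys}[2]{\bigl\langle #1,\ #2\bigr\rangle}

\title{Short Proofs that the $\pi$-Calculus is Behaviourally Complete and Orbit-Finitely Executable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luttik and Yang proved that the behaviour of every finite reactive Turing machine can be specified in the $\pi$-calculus up to divergence-preserving branching bisimilarity. We give a short, direct proof. The tape is kept in read-only cells, so that a machine step becomes its own action followed by exactly three forced communications, and the verification is a four-line calculation. We also give a short proof of their converse, that every $\pi$-term is simulated up to branching bisimilarity by an orbit-finite reactive Turing machine. Finally, we observe that the converse fails if divergence has to be preserved, which answers a question they left open.
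\end{abstract}

\section{Introduction}\label{sec:intro}

A reactive Turing machine (RTM) is a Turing machine whose steps are labelled with actions. Baeten, Luttik and van Tilburg~\cite{BLT13} introduced the model in order to say which transition systems can be executed by a computer. It provides a yardstick for process calculi: a calculus is \emph{behaviourally complete}, up to a given equivalence, if the transition system of every finite RTM is equivalent to that of one of its terms.

Luttik and Yang~\cite{LY15,LY21} showed that the $\pi$-calculus is behaviourally complete up to divergence-preserving branching bisimilarity. Their tape is a doubly linked list of updatable cells, which recreate themselves after every access. Generators supply blank cells at both ends, and a head process mediates between the cells and the control. These parts are verified separately and then assembled, which takes an up-to technique, three compositionality lemmas, a six-case analysis of the tape and a separate argument for divergence.

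Our first contribution is a proof of the same theorem, for the same calculus, that needs none of this. We never update or remove a cell. Writing creates a new cell, and the head is just a pair of pointers. One blank cell that points to itself supplies both infinite ends of the tape, so there is no boundary case. The whole specification consists of the three definitions \eqref{eq:cell}--\eqref{eq:control}, and all of its transitions can be read off from the calculation~\eqref{eq:calc}.

The ingredients are familiar. Splitting a tape into two stacks is classical, and was used in process algebra by Baeten, Bergstra and Klop~\cite{BBK87}. Lists as linked processes, made persistent by replication, go back to Milner~\cite{Mil91}. Given-Wilson~\cite{Giv14} encodes Turing machines directly with two lists, but in calculi that can match on structured messages. Our forced steps are a form of the deterministic internal computations of~\cite{BLT13,LY21}. What we add is a way of combining these ideas that leaves almost nothing to verify.

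Our second contribution concerns the converse theorem of~\cite{LY21}: up to branching bisimilarity, every $\pi$-term is simulated by an \emph{orbit-finite} RTM. The machine constructed there guesses a derivation containing names, checks it with a procedure for each operational rule, and may have to undo its guess. Our machine keeps the names in a table that only grows, and leaves the operational rules to an ordinary Turing machine. The length of the table also serves as the counter in an enumeration of all transitions, so nothing is ever undone. Running through an enumeration by internal steps is an idea of Phillips~\cite{Phi93}, also used in~\cite{BLT13}, and replacing names by numbers is standard in computation with atoms (cf.~\cite{BKLT13}). The closest earlier result is the executability of all effective transition systems with atoms~\cite{LY16}; we do not use it.

Apart from routine Turing machine programming, the proofs rely on two standard facts: structural congruence respects transitions, and branching bisimilarity is transitive.

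Section~\ref{sec:prelims} fixes the definitions and proves a lemma on forced steps. Section~\ref{sec:complete} proves behavioural completeness. Section~\ref{sec:exec} proves the converse and shows that it cannot be made divergence-preserving. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

\subsection{Transition Systems and Behavioural Equivalence}

A \emph{transition system} consists of a set of states, an initial state, and transitions $p\step{a}p'$ labelled from a set $\Atau$ of actions that contains the internal action $\tau$. We write $\to^{+}$ and $\to^{*}$ for the transitive and the reflexive-transitive closure of $\step{\tau}$. The notation $p\step{(a)}p'$ means that $p\step{a}p'$, or that $a=\tau$ and $p=p'$.

\begin{defi}[\cite{GW96,GLT09}]\label{def:bb}
A relation $\R$ between the states of $T_1$ and $T_2$ is a \emph{branching bisimulation} if, whenever $p\R q$,
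\begin{enumerate}
\item[(1)] every $p\step{a}p'$ is matched by some $q\to^{*}q''\step{(a)}q'$ with $p\R q''$ and $p'\R q'$;
\item[(2)] every $q\step{a}q'$ is matched by some $p\to^{*}p''\step{(a)}p'$ with $p''\R q$ and $p'\R q'$.
\end{enumerate}
It is \emph{divergence-preserving} if moreover, whenever $p\R q$,
\begin{enumerate}
\item[(3)] if $p=p_0\step{\tau}p_1\step{\tau}\cdots$ is infinite and $p_i\R q$ for all $i$, then $q\to^{+}q'$ and $p_i\R q'$ for some $q'$ and $i$;
\item[(4)] if $q=q_0\step{\tau}q_1\step{\tau}\cdots$ is infinite and $p\R q_i$ for all $i$, then $p\to^{+}p'$ and $p'\R q_i$ for some $p'$ and $i$.
\end{enumerate}
We write $T_1\bb T_2$ if a branching bisimulation relates the initial states, and $T_1\bbd T_2$ if a divergence-preserving one does.
\end{defi}

The relation $\bb$ is transitive~\cite{Bas96}. Call a transition $q\step{\tau}q'$ \emph{forced}, written $q\mapsto q'$, if it is the only transition of $q$.

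\begin{lem}\label{lem:forced}
Let $\R$ be a relation between the states of two transition systems. Write $c\B q$ if $q\mapsto^{*}p$ for some $p$ with $c\R p$. Suppose that, whenever $c\R p$,
\begin{enumerate}
\item[(a)] for every $c\step{a}c'$ there is a $p\step{a}q'$ with $c'\B q'$, and
\item[(b)] for every $p\step{a}q'$ there is a $c\step{a}c'$ with $c'\B q'$.
\end{enumerate}
Then $\B$ is a divergence-preserving branching bisimulation.
\end{lem}
\begin{proof}
Let $q\mapsto^{*}p$ and $c\R p$. If $c\step{a}c'$, then (a) gives $q\to^{*}p\step{a}q'$ with $c\B p$ and $c'\B q'$. This proves (1). The path is non-empty, so for $a=\tau$ it also proves (3).

Let $q\step{a}q'$. If the path $q\mapsto^{*}p$ is empty, then (b) applies. Otherwise $q\step{a}q'$ is its first step, so $a=\tau$ and $c\B q'$. This proves (2).

An infinite $\tau$-sequence from $q$ has to follow the forced path, and then takes a step $p\step{\tau}q'$. By (b) there is a $c\step{\tau}c'$ with $c'\B q'$, which proves (4).
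\end{proof}

\subsection{Reactive Turing Machines}

\begin{defi}
An \emph{RTM} $\M$ has a set $S$ of states with an initial state $\Ins$, a set $\Dbox$ of tape symbols containing the blank $\Box$, a set $\Atau$ of actions, and a set of \emph{rules} $s\step{a[d/e]M}t$, where $s,t\in S$, $a\in\Atau$, $d,e\in\Dbox$ and $M\in\{L,R\}$. It is \emph{finite} if all these sets are finite.
\end{defi}

A \emph{configuration} $(s,u,d,v)$ consists of the state $s$, the scanned symbol $d$, and the words $u,v\in\Dbox^{*}$ to the left and right of the head, both read outwards from the head. (In the notation of~\cite{LY21} the tape is $u^{\mathrm{rev}}\check{d}v$.) Let $\hd(w)$ be the first symbol of $w$ and $\tl(w)$ the rest, with $\hd(\varepsilon)=\Box$ and $\tl(\varepsilon)=\varepsilon$. The transition system $\T(\M)$ starts in $(\Ins,\varepsilon,\Box,\varepsilon)$ and has the transitions
\begin{align*}
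(s,u,d,v)&\step{a}(t,\tl(u),\hd(u),ev) &&\text{for each rule } s\step{a[d/e]L}t,\\
(s,u,d,v)&\step{a}(t,eu,\hd(v),\tl(v)) &&\text{for each rule } s\step{a[d/e]R}t.
\end{align*}

\subsection{$\pi$-Calculus}

As in~\cite{LY21}, we use the monadic calculus of~\cite{SW01} without matching. Over a countably infinite set $\N$ of names, terms $P$ and summations $G$ are given by
\[
P ::= G \ \big|\ (P\mid P) \ \big|\ (\nu z)P \ \big|\ \repl P,
\qquad
G ::= \nil \ \big|\ \out{x}{y}.P \ \big|\ x(z).P \ \big|\ \tau.P \ \big|\ G+G.
\]
Input and restriction bind $z$, and $\fn(P)$ is the set of free names of $P$. We identify $\alpha$-convertible terms, omit a trailing $\nil$, and let an empty sum be $\nil$. The actions are $\tau$, inputs $x\,y$, free outputs $\out{x}{y}$ and bound outputs $\overline{x}(z)$; only the last have a bound name, namely $z$. Table~\ref{tab:sos} defines the transitions, and $\T(P)$ is the transition system of the terms reachable from $P$.

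\begin{table}[htb]
\centering\small
\begin{tabular}{c}
\hline\\[-1ex]
$\tau.P\step{\tau}P$\qquad
$\out{x}{y}.P\step{\out{x}{y}}P$\qquad
$x(z).P\step{x\,y}P\{y/z\}$\qquad
$\dfrac{G\step{\alpha}P'}{G+G'\step{\alpha}P'}$\\[4ex]
$\dfrac{P\step{\alpha}P'}{P\mid Q\step{\alpha}P'\mid Q}\ \bn(\alpha)\cap\fn(Q)=\emptyset$\qquad
$\dfrac{P\step{\out{x}{y}}P'\quad Q\step{x\,y}Q'}{P\mid Q\step{\tau}P'\mid Q'}$\\[4ex]
$\dfrac{P\step{\overline{x}(z)}P'\quad Q\step{x\,z}Q'}{P\mid Q\step{\tau}(\nu z)(P'\mid Q')}\ z\notin\fn(Q)$\qquad
$\dfrac{P\step{\alpha}P'}{(\nu z)P\step{\alpha}(\nu z)P'}\ z\text{ not in }\alpha$\\[4ex]
$\dfrac{P\step{\out{x}{z}}P'}{(\nu z)P\step{\overline{x}(z)}P'}\ z\neq x$\qquad
$\dfrac{P\step{\alpha}P'}{\repl P\step{\alpha}P'\mid\repl P}$\\[4ex]
$\dfrac{P\step{\out{x}{y}}P'\quad P\step{x\,y}P''}{\repl P\step{\tau}(P'\mid P'')\mid\repl P}$\qquad
$\dfrac{P\step{\overline{x}(z)}P'\quad P\step{x\,z}P''}{\repl P\step{\tau}(\nu z)(P'\mid P'')\mid\repl P}\ z\notin\fn(P)$\\[3ex]
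\hline
\end{tabular}
\caption{Early operational semantics. The rules for $+$ and $\mid$ also have mirror images.}\label{tab:sos}
\end{table}

\emph{Structural congruence} $\equiv$ is the least congruence that makes $+$ and $\mid$ associative and commutative with unit $\nil$, lets restrictions commute, and satisfies $(\nu z)\nil\equiv\nil$, $\repl P\equiv P\mid\repl P$, and $P\mid(\nu z)Q\equiv(\nu z)(P\mid Q)$ for $z\notin\fn(P)$. By the Harmony Lemma \cite[Lemma~1.4.15]{SW01}, if $P\equiv Q$ and $Q\step{\alpha}Q'$, then $P\step{\alpha}P'$ for some $P'\equiv Q'$. So transitions are well defined on $\equiv$-classes, and a path from a class lifts to a path from any of its members. A divergence-preserving branching bisimulation with classes therefore yields one with terms, on replacing each class by its members. In Section~\ref{sec:complete} we work modulo $\equiv$.

\begin{rem}\label{rem:actions}
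Following~\cite{LY21}, we use each action $a$ of a finite RTM as a prefix, so that $a.P\step{a}P$ is the only transition of $a.P$. To make this literal, identify the visible action symbols with distinct free outputs, say $a$ with $\out{a}{a}$. No other kind of visible action is available, because a term with an input or bound output transition has infinitely many such transitions with different labels. If one prefers to add objectless prefixes, as in CCS, and use those for the actions, the proof is unchanged.
\end{rem}

\section{The $\pi$-Calculus is Behaviourally Complete}\label{sec:complete}

Fix a finite RTM $\M$. We regard its tape symbols as names, and we choose two \emph{entry names} $t_L$ and $t_R$ for every state $t$. All these names are distinct from each other and from the names in the actions of $\M$. Bound names are always chosen fresh.

A configuration $(s,u,d,v)$ will be represented as follows. Each box is a read-only cell, and the two outer boxes are one and the same cell, which points to itself.
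\[
\boxed{\Box}\leftarrow\cdots\leftarrow\boxed{u_2}\leftarrow\boxed{u_1}
\xleftarrow{\ l\ }H_{s,d}\xrightarrow{\ r\ }
\boxed{v_1}\rightarrow\boxed{v_2}\rightarrow\cdots\rightarrow\boxed{\Box}
\]

\subsection{Tape}

The cell with address $x$, symbol $d$ and pointer $y$ is
\begin{equation}\label{eq:cell}
C(x,d,y)=\repl\,x(z).\out{d}{y}.
\end{equation}
It answers any message on $x$ by sending its pointer along the channel named by its symbol.

A \emph{heap} is a map $h\colon X\to\Dbox\times X$, where $X$ is a finite set of further names, called \emph{addresses}. Let $\Cells(h)$ be the parallel composition of the cells $C(x,d,y)$ with $h(x)=(d,y)$. Following the pointers from an address $x$ and reading the symbols, starting with that of $x$, spells an infinite word. We say that $x$ \emph{stores} the finite word $w$ if it spells $w\Box\Box\cdots$.

\begin{lem}\label{lem:heap}
Suppose that $y$ stores $w$ in $h$.
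\begin{enumerate}
\item[(1)] We have $h(y)=(\hd(w),y')$ for an address $y'$ that stores $\tl(w)$.
\item[(2)] If $h$ is extended with a new address $x$ by $h(x)=(e,y)$, then $x$ stores $ew$, and the old addresses store what they did before.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $w\Box\Box\cdots=\hd(w)\,\tl(w)\Box\Box\cdots$, also when $w$ is empty. For (2), note that no old address points to $x$.
\end{proof}

\subsection{Finite control}

The \emph{head} $H_{s,d}(l,r)$ has one summand for every rule with state $s$ and scanned symbol $d$, and the \emph{control} $K$ starts new heads:
\begin{align}
H_{s,d}(l,r)={}&\sum_{s\step{a[d/e]L}t}a.(\nu x)\bigl(C(x,e,r)\mid\out{t_L}{x}.\out{l}{l}\bigr)\notag\\
&+\sum_{s\step{a[d/e]R}t}a.(\nu x)\bigl(C(x,e,l)\mid\out{t_R}{x}.\out{r}{r}\bigr),\label{eq:head}\\[1ex]
K={}&\prod_{t\in S}\Bigl(\repl\,t_L(r).\sum_{f\in\Dbox}f(l).H_{t,f}(l,r)\ \Bigm|\ \repl\,t_R(l).\sum_{f\in\Dbox}f(r).H_{t,f}(l,r)\Bigr).\label{eq:control}
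\end{align}
These are finite terms, defined without recursion. After its action, the head leaves the written symbol in a new cell, passes the address of that cell to the control, and calls the cell onto which it moves. The answer of that cell selects the next head and gives it its other pointer.

For a heap $h$ and a term $P$, put
\[
\sys{h}{P}=(\nu\vec{n})\bigl(K\mid\Cells(h)\mid P\bigr),
\]
where $\vec{n}$ lists the tape symbols, the entry names and the addresses of $h$. Define $\R$ by
\[
(s,u,d,v)\R\sys{h}{H_{s,d}(l,r)}\quad\text{whenever $l$ stores $u$ and $r$ stores $v$ in $h$.}
\]
The heap may contain other cells, and the two lists may overlap.

\begin{lem}\label{lem:step}
The relation $\R$ satisfies conditions (a) and (b) of Lemma~\ref{lem:forced}.
\end{lem}
\begin{proof}
The term $K\mid\Cells(h)$ consists of replicated inputs: exactly one on each entry name and each address, and no others. These channels are restricted, whereas the actions of $\M$ contain no restricted name. So the transitions of $\sys{h}{H_{s,d}(l,r)}$ are exactly those that execute a summand of the head. Like the transitions of $(s,u,d,v)$, they arise from the rules with state $s$ and symbol $d$, and carry the action of the rule. It remains to compare the targets.

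Consider a rule $s\step{a[d/e]R}t$; left moves are symmetric. Extend $h$ to $h'$ with a new address $x$ by $h'(x)=(e,l)$, and let $h(r)=(g,y)$. Moving the restriction on $x$ to the outside, we get
\begin{equation}\label{eq:calc}
\begin{aligned}
\sys{h}{H_{s,d}(l,r)}
&\step{a}\sys{h'}{\out{t_R}{x}.\out{r}{r}}\\
&\mapsto\sys{h'}{\out{r}{r}\mid\textstyle\sum_{f}f(r').H_{t,f}(x,r')}\\
&\mapsto\sys{h'}{\out{g}{y}\mid\textstyle\sum_{f}f(r').H_{t,f}(x,r')}\\
&\mapsto\sys{h'}{H_{t,g}(x,y)}.
\end{aligned}
\end{equation}
The last three steps are the communications on $t_R$, $r$ and $g$. To see that they are forced, inspect the prefixes of their source terms that are not underneath another prefix. In each case all of them are inputs or outputs on restricted channels, exactly one is an output, and exactly one is an input on the channel of that output.

By Lemma~\ref{lem:heap}, $g=\hd(v)$, and in $h'$ the address $x$ stores $eu$ and $y$ stores $\tl(v)$. So the last term of~\eqref{eq:calc} is related to $(t,eu,\hd(v),\tl(v))$, which is the target of the same rule in $\T(\M)$.
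\end{proof}

Let $h_0$ be the heap with a single address $b$ and $h_0(b)=(\Box,b)$, and let
\[
P_{\M}=\sys{h_0}{H_{\Ins,\Box}(b,b)}.
\]

\begin{thm}\label{thm:complete}
Every finite RTM $\M$ satisfies $\T(\M)\bbd\T(P_{\M})$.
\end{thm}
\begin{proof}
The address $b$ stores $\varepsilon$, so $(\Ins,\varepsilon,\Box,\varepsilon)\R P_{\M}$. Apply Lemmas~\ref{lem:step} and~\ref{lem:forced}.
\end{proof}

\begin{cor}
Up to $\bbd$, the $\pi$-calculus is behaviourally complete.
\end{cor}

\section{Executability of the $\pi$-Calculus}\label{sec:exec}

No finite RTM simulates even $x(z).\nil$, which has infinitely many different actions. A converse to Theorem~\ref{thm:complete} thus needs machines that can handle names.

\subsection{Orbit-Finite Machines}

Permutations of $\N$ act by renaming on everything built from names. A set $A\subseteq\N$ \emph{supports} an object if every permutation that fixes $A$ pointwise fixes the object. A set closed under permutations is \emph{nominal} if each of its elements has a finite support, and \emph{orbit-finite} if it has finitely many orbits.

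\begin{defi}[\cite{LY21}]
An RTM is \emph{orbit-finite} if its states, tape symbols, actions and rules form orbit-finite nominal sets.
\end{defi}

For a finite set $F$ and a number $k$, every subset of $F\times(\N\cup\{\bot\})^{k}$ that is closed under permutations is nominal and orbit-finite. Indeed, a tuple is supported by its names, and its orbit is determined by its tag in $F$, the positions of $\bot$, and the equalities between its entries. The actions of the $\pi$-calculus form such a set.

\subsection{The $\pi$-Calculus is Orbit-Finitely Executable}

Enumerate the names as $x_1,x_2,\dots$, and code terms and actions over a finite alphabet by writing the numeral $i$ for $x_i$. We need only two properties of Table~\ref{tab:sos}.
\begin{itemize}
\item Permutations map derivations to derivations. Hence $P\step{\alpha}P'$ implies $\sigma P\step{\sigma\alpha}\sigma P'$ for every permutation $\sigma$.
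\item Derivations are finite and can be checked effectively. Listing their conclusions, over and over, gives a computable sequence $\theta_1,\theta_2,\dots$ of transitions in which every transition occurs infinitely often.
\end{itemize}

A term is \emph{within $n$} if its free names are among $x_1,\dots,x_n$, and an action is within $n$ if all its names are. A transition is within $n$ if its source, label and target are. A \emph{table} is a list $\rho=\rho_1\cdots\rho_n$ of distinct names. For a term or action $Q$ within $n$ we put $Q\rho=\sigma Q$, where $\sigma$ is any permutation with $\sigma(x_i)=\rho_i$ for $i\le n$. The choice of $\sigma$ does not matter, and lengthening $\rho$ does not change $Q\rho$.

Fix a term $P_0$ within $m$, where $m\ge2$. We simulate it in two stages, the first of which is a transition system $U$. Its states are the pairs $(Q,\rho)$ of a table $\rho$ and a term $Q$ within $|\rho|$. It starts in $(P_0,x_1\cdots x_m)$, and has two kinds of transitions:
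\begin{description}
\item[\normalfont\itshape Grow.] $(Q,\rho)\step{\tau}(Q,\rho+y)$ for every name $y$, where $\rho+y$ is $\rho$ if $y$ occurs in $\rho$, and $\rho$ followed by $y$ otherwise.
\item[\normalfont\itshape Fire.] $(Q,\rho)\step{\alpha\rho}(Q',\rho)$ if $\theta_{|\rho|}$ is $Q\step{\alpha}Q'$ and is within $|\rho|$.
\end{description}

\begin{lem}\label{lem:U}
$\T(P_0)\bb U$.
\end{lem}
\begin{proof}
Relate $Q\rho$ to $(Q,\rho)$; this relates the initial states. A grow transition does not change $Q\rho$, and a fire transition is matched by $Q\rho\step{\alpha\rho}Q'\rho$.

Conversely, let $Q\rho\step{\beta}P'$, and choose a permutation $\sigma$ with $\sigma(x_i)=\rho_i$ for $i\le|\rho|$. Then $Q\step{\sigma^{-1}\beta}\sigma^{-1}P'$ is a transition, so it equals $\theta_n$ for some $n\ge|\rho|$ so large that it is within $n$. With $\rho'=\sigma(x_1)\cdots\sigma(x_n)$, growing and then firing gives
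\[
(Q,\rho)\to^{*}(Q,\rho')\step{\beta}(\sigma^{-1}P',\rho').
\]
The last two states are related to $Q\rho$ and $P'$, respectively.
\end{proof}

\begin{lem}\label{lem:machine}
There is an orbit-finite RTM $\M$ with $U\bbd\T(\M)$.
\end{lem}
\begin{proof}
The tape of $\M$ has a \emph{work track} over a finite alphabet, and a \emph{name track} whose cells hold a name or $\bot$. A state consists of one of finitely many control points and $m$ registers, each holding a name or $\bot$. On the work track, $\M$ computes as an ordinary Turing machine. It can also test whether the scanned cell holds a name, compare that name with a register, and copy a name between the cell and a register.

A configuration is \emph{ready for} $(Q,\rho)$ if the following holds. The name track contains just $\rho$, the work track contains just a code of $Q$ between end markers, and both begin under the head. The state is a \emph{ready state}, which records the label of the fire transition of $(Q,\rho)$, or that there is none. The form of the label is kept in the control point, and its names in two registers.

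A ready state has, for every name $y$, a $\tau$-rule that puts $y$ in a register and starts the routine \textsf{Grow}. If it records a label $\beta$, it also has a $\beta$-rule that starts \textsf{Fire}. It has no other rules. The routines are as follows.
\begin{description}
\item[\normalfont\textsf{Grow}.] Compare $y$ with the entries of $\rho$, append it if none is equal to it, and go to \textsf{Prepare}.
\item[\normalfont\textsf{Fire}.] Count the entries of $\rho$, compute $\theta_{|\rho|}$, replace $Q$ by its target, and go to \textsf{Prepare}.
\item[\normalfont\textsf{Prepare}.] Count the entries of $\rho$, compute $\theta_{|\rho|}$, and test whether it is within $|\rho|$ and has source $Q$ (up to $\alpha$-conversion, which is decidable). If so, then for each of the at most two names $x_i$ in its label, walk to $\rho_i$ and copy it to a register. Erase the scratch work, return the head, and enter the appropriate ready state.
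\end{description}
The initial state has $x_1,\dots,x_m$ in its registers. From there $\M$ copies them to the name track, writes a code of $P_0$, and goes to \textsf{Prepare}.

The initialisation and the three routines are deterministic, terminate, and use only $\tau$-rules, so they consist of forced steps. Hence the relation between a state of $U$ and the configurations ready for it satisfies (a) and (b) of Lemma~\ref{lem:forced}, and forced steps lead from the initial configuration to one that is ready for the initial state of $U$. This gives $U\bbd\T(\M)$.

States, tape symbols, actions and rules are tagged tuples of bounded length. The rules only choose, copy, compare and announce names, uniformly for all contents of the registers and the cell, so the set of rules is closed under permutations. Thus $\M$ is orbit-finite.
\end{proof}

Lemmas~\ref{lem:U} and~\ref{lem:machine} and the transitivity of $\bb$ give the converse theorem.

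\begin{thm}\label{thm:exec}
Every $\pi$-term $P_0$ satisfies $\T(P_0)\bb\T(\M)$ for some orbit-finite RTM $\M$.
\end{thm}

\subsection{Divergence Cannot be Avoided}

The system $U$ can grow its table forever. Luttik and Yang \cite[Section~5]{LY21} ask whether a better simulation achieves $\bbd$ in Theorem~\ref{thm:exec}. An adaptation of their argument about unbounded branching~\cite{LY15} shows that none does.

\begin{prop}
Let $P=\repl\,x(y).\out{y}{y}$. No orbit-finite RTM $\M$ satisfies $\T(P)\bbd\T(\M)$.
\end{prop}
\begin{proof}
Suppose that $\R$ witnesses $\T(P)\bbd\T(\M)$. Elements of one orbit have supports of the same size, so there is a $k$ such that every pair of a state and a tape symbol has a support of at most $k$ names. After receiving distinct names $y_0,\dots,y_k$, all different from $x$, the term $P$ becomes
\[
P'\equiv\out{y_0}{y_0}\mid\cdots\mid\out{y_k}{y_k}\mid P,
\]
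which has no $\tau$-transition. Some configuration is related to $P'$. By clause (2) of Definition~\ref{def:bb}, so is everything it reaches by $\tau$-steps, and by clause (4) these steps cannot go on forever. So $P'\R c$ for a configuration $c$ without $\tau$-transitions. By clauses (1) and (2), $c$ and $P'$ enable the same actions.

Let $A$, with $|A|\le k$, support the state and the scanned symbol of $c$. Choose $y_i\notin A$ and $z\notin A\cup\{y_0,\dots,y_k\}$. Swapping $y_i$ and $z$ turns a rule by which $c$ performs $\out{y_i}{y_i}$ into one by which $c$ performs $\out{z}{z}$. But $P'$ does not enable $\out{z}{z}$, a contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have reproved both theorems of~\cite{LY21} with their original equivalences, and shown that the second cannot be strengthened to preserve divergence. In both directions the simplification comes from a store that only grows. Read-only cells remove the protocols for updating and extending the tape, and with them the need for compositional reasoning. A table of names that is never rolled back separates the handling of names from the operational semantics.

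The proofs also give a little more than the statements. The term $P_{\M}$ replicates only inputs, and it spends exactly three internal steps on each step of $\M$. The proof of Theorem~\ref{thm:exec} uses only that transitions are effectively enumerable and invariant under permutations, and that labels contain boundedly many names. It therefore applies equally to the calculus with matching and mismatching.

\end{document}
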